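# A Short Proof for Multiple Source Dual Fault Tolerant BFS Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider an unweighted graph on $n$ vertices, $\sigma$ of which are sources. A *dual FT-MBFS* structure is a subgraph that contains a valid BFS tree from every source after any two failures.

Parter [PODC15] showed that such a structure may need $\Omega(\sigma^{1/3}n^{5/3})$ edges, and matched this bound for one source in undirected graphs. Gupta and Khan [ICALP17] obtained the matching upper bound for any number of sources, including directed graphs and vertex failures. Both analyses choose replacement paths by special rules and then classify how these paths interact.

We give a short, self-contained proof of the theorem of Gupta and Khan. The algorithm deletes edges for as long as it can. The analysis is a recurrence on the number of failures, together with one exchange argument about a single failure. It needs no tie-breaking rule and treats all sources at once, directly in directed graphs. The recurrence also gives $O(\sigma^{1/6}n^{11/6})$ edges for three failures.

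## 1 Introduction

A BFS tree is the sparsest way to keep the distances from a source, but the loss of one link can disconnect it. A network designer who expects a few links or nodes to be down at a time must therefore keep spare edges. The question is how many are needed if distances are to remain exact.

**Definition 1** ($k$ FT-MBFS). *Let $G=(V,E)$ be an unweighted graph and let $S\subseteq V$ be a set of $\sigma$ sources. A spanning subgraph $H$ is a $k$ FT-MBFS structure if*
$$\operatorname{dist}_{H\setminus F}(s,z)=\operatorname{dist}_{G\setminus F}(s,z)$$
*for every set $F$ of at most $k$ failures and all surviving $s\in S$ and $z\in V$.*

Equivalently, $H\setminus F$ contains a BFS tree of $G\setminus F$ from each surviving source. The structure is called *dual* when $k=2$, and FT-BFS when $\sigma=1$.

Parter and Peleg [6] settled the case $k=1$, where the worst-case size is $\Theta(\sigma^{1/2}n^{3/2})$. Parter [5] proved a lower bound of $\Omega(\sigma^{1/(k+1)}n^{2-1/(k+1)})$ for every fixed $k$. She also proved an upper bound of $O(n^{5/3})$ for one source and two edge failures in undirected graphs.

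Gupta and Khan [4] simplified her analysis and extended it to multiple sources, directed graphs and vertex failures. To our knowledge, theirs is the simplest previous proof of the tight bound. It processes failures in a prescribed order, selects a *preferred* path for each, and splits these paths into non-standard, long standard and short standard ones. The classification is redone for multiple sources, and directed graphs require two further arguments based on representative paths.

### 1.1 Our Contributions

We give a new proof of the main theorem of [4]. Setting $\sigma=1$ gives the $O(n^{5/3})$ bound for dual FT-BFS.

**Theorem 2** (Optimal dual FT-MBFS [4]). *Every directed or undirected unweighted graph with $n$ vertices and $\sigma$ sources has a dual FT-MBFS structure with $O(\sigma^{1/3}n^{5/3})$ edges, which can be computed in polynomial time. The failures may be edges or vertices.*

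For edge failures in directed graphs we prove more: in *every* edge-minimal dual FT-MBFS structure, *every* vertex has in-degree at most $37\sigma^{1/3}n^{2/3}$. The other settings follow by two short reductions. No result of the papers cited here is used in the proof.

A few more lines give a bound for any fixed number of failures.

**Theorem 3.** *Fix $k\ge2$ and let $\alpha_k=1/(3\cdot2^{k-2})$. In the same settings, a $k$ FT-MBFS structure with $O(\sigma^{\alpha_k}n^{2-\alpha_k})$ edges can be computed in polynomial time.*

### 1.2 Related Work

Bodwin, Grandoni, Parter and Vassilevska Williams [1] gave a simple construction with $\tilde O(\sigma^{1/2^k}n^{2-1/2^k})$ edges for every fixed $k$. Bodwin and Parter [2] obtained this bound without logarithmic factors in undirected graphs. For $k=2$ it is $\sigma^{1/4}n^{7/4}$, which does not give Theorem 2. For $k\ge3$ it is listed in [7] as the best known bound. Theorem 3 improves it by starting the recursion of [1] at two failures.

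Several of our ingredients come from earlier work.

- Counting only the last edges of replacement paths goes back to [6].
- Removing a shortest path tree, and sampling new sources on long detours to save one failure, is the method of [1].
- Bounding a family of paths by showing that their lengths differ is an idea of [5], also used in [4].
- Cutting converging paths into segments appears in [4], following the regions of [5].
- Working in a minimal subgraph, where every edge is essential, is a standard device for distance preservers (see [3]).

The new step is Lemma 7, on nested sets of sources, and the reduction to it in Lemma 10. These two lemmas replace the classification of paths.

### Outline of the paper

Section 2 fixes notation and Section 3 sketches the argument. Section 4 proves Theorem 2 for edge failures in directed graphs, and Section 5 derives the other settings. Section 6 proves Theorem 3, and Section 7 concludes.

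## 2 Preliminaries

All graphs are simple and unweighted. Until Section 5 they are directed and only edges fail. Each argument concerns a fixed target vertex $v$. We use the following notation.

- $|P|$, $LastE(P)$, $P[x,y]$: the length of $P$, its last edge, and its part from $x$ to $y$. Concatenation is written $P\circ Q$. A walk may repeat vertices, but a shortest walk is always a path.

- *Forcing:* for a vertex $x\ne v$ and a set $F$ of edges, $(x,F)$ **forces** the edge $a$ in $G$ if $v$ is reachable from $x$ in $G\setminus F$ and every shortest $x$–$v$ path in $G\setminus F$ ends with $a$. We write $(x,e)$ for $(x,\{e\})$.

- $N_k(\sigma)$: the largest possible number of edges forced by pairs $(s,F)$ with $s\in S$ and $|F|\le k$. The maximum is over all directed graphs on $n$ vertices, all targets $v$, and all sets $S$ of at most $\sigma$ vertices.

A pair forces at most one edge, so $N_0(\sigma)\le\sigma$.

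## 3 Overview

In a minimal structure every edge is forced, so it suffices to bound $N_2(\sigma)$. Let $T$ be a tree of shortest paths from the sources to $v$. A shortest replacement path whose forced last edge is outside $T$ ends with a *detour* that uses no edge of $T$. At least one failure lies in $T$, so the detour has one failure fewer to avoid.

Fix a threshold $L$. Some set of $\lceil n/L\rceil$ vertices meets half of the detours of length at least $L$, and we recurse with these vertices as sources. We show that the shorter detours supply only $O(\sigma L)$ last edges. Hence
$$N_k(\sigma)\le O(\sigma L)+2N_{k-1}(\lceil n/L\rceil)\qquad(k=1,2),$$
and two applications give the theorem.

For $k=1$ a short detour is determined, as far as its last edge goes, by its first vertex. For $k=2$ each short detour is a cheapest way to reach $v$, under one failure, from a certain subpath of $T$. These subpaths form fewer than $3\sigma$ nested families. An exchange argument shows that each family supplies at most $3L$ edges.

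## 4 Dual FT-MBFS

We state the algorithm for any fixed $k$.

> **Procedure** Prune$(G,S,k)$
>
> 1. Set $H\leftarrow G$.
> 2. For each edge $a$ in turn, delete $a$ from $H$ if $H\setminus\{a\}$ is a $k$ FT-MBFS structure of $G$.
> 3. Return $H$.

If $G$ has $m$ edges, each test takes $O(\sigma m^k)$ BFS computations, so the running time is polynomial. The output is a $k$ FT-MBFS structure. It is also *minimal*, meaning that no further edge can be deleted: a deletion that was rejected once would also be rejected in any smaller graph.

**Lemma 4.** *In a minimal $k$ FT-MBFS structure $H$, every vertex $v$ has in-degree at most $N_k(\sigma)$.*

*Proof.* Let $a$ be an edge of $H$ entering $v$. By minimality, there are $s\in S$, a vertex $z$ and a set $F$ of at most $k$ edges such that deleting $a$ from $H\setminus F$ increases the $s$–$z$ distance. Let $P$ be a shortest $s$–$z$ path in $H\setminus F$. It must use $a$.

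Suppose that a shortest $s$–$v$ path $Q$ in $H\setminus F$ ended with a different edge. Then $Q\circ P[v,z]$ would be a shortest $s$–$z$ path avoiding $a$, which is impossible. So $(s,F)$ forces $a$ in $H$. □

### 4.1 Properties of forced edges

Forcing is inherited by suffixes.

**Lemma 5.** *Suppose $(s,F)$ forces $a$ in $G$. Let $P$ be a shortest $s$–$v$ path in $G\setminus F$, and let $x\ne v$ be a vertex of $P$.*

*a. The pair $(x,F)$ forces $a$ in every subgraph of $G$ that contains $P[x,v]$.*

*b. Every shortest $x$–$v$ path in $G$ that does not end with $a$ contains an edge of $F$.*

*Proof.* Let $Q$ be any $x$–$v$ path in $G\setminus F$ with $|Q|\le|P[x,v]|$. Then $P[s,x]\circ Q$ is a shortest $s$–$v$ path in $G\setminus F$, so $Q$ ends with $a$. Both parts follow. □

We also need forcing from a set of starting vertices, each with its own head start.

**Definition 6.** *Let an integer $h(y)\le\operatorname{dist}_G(y,v)$ be given for each possible starting vertex $y$. The* cost *of a walk $Q$ from $y$ to $v$ is $|Q|-h(y)\ge0$. For a set $X\not\ni v$ of starting vertices and an edge $e$, we say that $(X,e)$* forces $a$ at cost $\ell$ *if the cheapest walks from $X$ to $v$ in $G\setminus\{e\}$ have cost $\ell$ and all end with $a$.*

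Such a cheapest walk is a shortest path in $G\setminus\{e\}$ from its first vertex $y$, and $(y,e)$ forces $a$. Thus Lemma 5 applies to it. A *chain* is a family of sets that is totally ordered by inclusion.

**Lemma 7.** *Let $\mathcal X$ be a chain of sets of starting vertices, and let $L\ge1$ be an integer. At most $3L$ edges are forced at a cost less than $L$ by pairs $(X,e)$ with $X\in\mathcal X$.*

*Proof.* Label each such edge with the least cost at which a pair $(X,e)$ with $X\in\mathcal X$ forces it. The labels lie in $\{0,\dots,L-1\}$, so it suffices to show that no four edges share a label.

Suppose $a_0,a_1,a_2,a_3$ all have label $\ell$. Let $(X_i,e_i)$ force $a_i$ at cost $\ell$, and let $P_i$ be a cheapest path for this pair. Number the edges so that $X_0$ contains the other three sets, and let $x$ be the tail of $e_0$. Since $(X_0,e_0)$ forces $a_0$ at cost $\ell$, we have:

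> $(*)$ A walk from $X_0$ to $v$ uses $e_0$ if it costs less than $\ell$, or if it costs $\ell$ and does not end with $a_0$.

In particular $P_1,P_2,P_3$ use $e_0$. So they pass through $x$, and $x\ne v$.

Let $R$ be a shortest $x$–$v$ path in $G$. At least two of $a_1,a_2,a_3$ differ from $LastE(R)$, say $a_1$ and $a_2$. By Lemma 5b, both $e_1$ and $e_2$ lie on $R$. By symmetry, assume that $e_2$ does not come before $e_1$ on $R$.

*The path $P_1$ avoids $e_2$.* This is clear if $e_2=e_1$. Otherwise let $y$ be the tail of $e_2$. The shortest path $R[y,v]$ avoids $e_1$ and does not end with $a_1$, so $y\notin P_1$ by Lemma 5b.

By Lemma 5a, $(x,e_2)$ forces $a_2$. The path $P_1[x,v]$ avoids $e_2$ and does not end with $a_2$, so
$$|P_2[x,v]|<|P_1[x,v]|.$$
Now follow $P_1$ up to $x$ and continue along $P_2$. This walk starts in $X_0$, avoids $e_2$, and costs less than $\ell$.

Hence every cheapest walk for the pair $(X_0,e_2)$ costs less than $\ell$, and by $(*)$ it passes through $x$. From $x$ onwards it is a shortest path in $G\setminus\{e_2\}$, so it ends with $a_2$. Thus $(X_0,e_2)$ forces $a_2$ at a cost below its label, a contradiction. □

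### 4.2 Space Analysis

Fix integers $k,L\ge1$, a directed graph $G$ on $n$ vertices, a target $v$, and a set $S$ of at most $\sigma$ sources. We count the edges forced by pairs $(s,F)$ with $s\in S$ and $|F|\le k$. We may assume that every source differs from $v$ and can reach $v$.

Let $h(x)=\operatorname{dist}_G(x,v)$. Take a BFS tree directed towards $v$, and let $T$ be the union of its paths from the sources to $v$. Then $T$ has at most $\sigma$ edges entering $v$, and at most $\sigma$ vertices with any given value of $h$. Let $G'=G\setminus E(T)$.

For each forced edge $a\notin E(T)$, fix a pair $(s,F)$ that forces it, with $F\subseteq E(G)$, and a shortest $s$–$v$ path $P$ in $G\setminus F$. Let $b$ be the last vertex of $P$, other than $v$, that lies on $T$. Call $D=P[b,v]$ the *detour* of $a$, and put $F'=F\setminus E(T)$.

**Lemma 8.** *For each such edge $a$, the following hold.*

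*a. Each of $T[s,v]$ and $T[b,v]$ contains an edge of $F$. In particular, $|F'|\le k-1$.*

*b. The detour $D$ lies in $G'$, and $(x,F')$ forces $a$ in $G'$ for every vertex $x\ne v$ of $D$.*

*Proof.* Both tree paths are shortest paths and neither ends with $a$, so (a) follows from Lemma 5b. No inner vertex of $D$ lies on $T$ and $a\notin E(T)$, so $D$ lies in $G'$. Since $G'\setminus F=G'\setminus F'$, the rest of (b) follows from Lemma 5a. □

We call $a$ *long* if $|D|\ge L$, and *short* otherwise.

#### 4.2.1 Analyzing long detours

**Lemma 9.** *There are at most $2N_{k-1}(\lceil n/L\rceil)$ long edges.*

*Proof.* Draw $\lceil n/L\rceil$ vertices independently and uniformly at random. The detour of a long edge has at least $L$ vertices other than $v$. The sample misses all of them with probability at most $(1-L/n)^{n/L}<1/2$. So some sample contains such a vertex for at least half of the long edges. By Lemma 8, these edges are forced in $G'$ from the sampled vertices with at most $k-1$ failures. □

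#### 4.2.2 Analyzing short detours

**Lemma 10.** *The short edges satisfy the following bounds.*

*a. At most $\sigma(L-1)$ of them have $F'=\emptyset$.*

*b. If $k=2$, at most $9\sigma L$ of them have $F'\ne\emptyset$.*

*Proof.* a. A short edge has $1\le h(b)\le|D|<L$, which leaves at most $\sigma(L-1)$ choices for $b$. If $F'=\emptyset$, then $(b,\emptyset)$ forces $a$ in $G'$, so $b$ determines $a$.

b. For a vertex $y\ne v$ of $T$, let $S_y$ be the set of sources whose tree paths contain $y$. These sets are nonempty, and any two are nested or disjoint. So there are at most $2\sigma-1$ different ones. A *segment* is the class of all vertices $y$ with a given set $S_y$, and it lies on a single tree path. We form fewer than $3\sigma$ chains:

- for each source $s$, the vertex sets of the paths $T[s,y]$, where $y\ne v$ lies on $T[s,v]$;
- for each segment $J$, the sets $J\cap T[y,v]$, where $y\in J$.

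We apply Lemma 7 to each chain, in the graph $G'$ and with head starts $h$. This is allowed because $h(y)\le\operatorname{dist}_{G'}(y,v)$. It remains to show that every short edge $a$ with $F'\ne\emptyset$ is forced in $G'$, at a cost less than $L$, from a set in one of these chains.

By Lemma 8a we have $F=\{g,e\}$, where $e\notin E(T)$ and $g$ lies on both $T[s,v]$ and $T[b,v]$. Choose a set $X\ni b$ from the chains, and a vertex $r$ of $P$, as follows.

- If $b\in T[s,v]$, let $X$ be the vertex set of $T[s,b]$ and let $r=s$. The edge $g$ comes after $b$.
- If $b\notin T[s,v]$, let $J$ be the segment of $b$, let $X=J\cap T[b,v]$, and let $r=b$. No vertex of $J$ lies on $T[s,v]$, so $g$ comes after all of $X$.

In both cases, for every $y\in X$, the tree path $T[r,y]$ avoids $F$ and has length $h(r)-h(y)$.

The detour $D$ starts in $X$, lies in $G'\setminus\{e\}$, and has cost $c=|D|-h(b)<L$. Let $Q$ be any walk in $G'\setminus\{e\}$ from some $y\in X$ to $v$, of cost at most $c$. Then $T[r,y]\circ Q$ avoids $F$, and its length is
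$$h(r)+\operatorname{cost}(Q)\;\le\;h(r)-h(b)+|D|\;\le\;|P[r,b]|+|D|\;=\;|P[r,v]|.$$
The second inequality is the triangle inequality. Since $P[r,v]$ is a shortest path in $G\setminus F$, equality holds throughout. So $Q$ has cost exactly $c$, and it ends with $a$ because $(r,F)$ forces $a$ by Lemma 5a. Therefore $(X,e)$ forces $a$ in $G'$ at cost $c<L$, as required. □

#### 4.2.3 Combining the bounds

We add the long edges, the short edges, and the at most $\sigma$ edges of $T$ that enter $v$. When $k=1$, the set $F'$ is always empty. So for every integer $L\ge1$,
$$N_1(\sigma)\le\sigma L+2\lceil n/L\rceil,\qquad N_2(\sigma)\le10\,\sigma L+2N_1(\lceil n/L\rceil).$$

Let $1\le\sigma\le n$. Taking $L=\lceil(n/\sigma)^{1/2}\rceil$ in the first inequality gives $N_1(\sigma)\le6\sqrt{\sigma n}$.

In the second, take $L=\lceil(n/\sigma)^{2/3}\rceil$. Then $\sigma L\le2\sigma^{1/3}n^{2/3}$ and $\lceil n/L\rceil\le\min\{n,\,2\sigma^{2/3}n^{1/3}\}$, so
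$$N_2(\sigma)\le(20+12\sqrt2)\,\sigma^{1/3}n^{2/3}\le37\,\sigma^{1/3}n^{2/3}.$$

By Lemma 4, Prune$(G,S,2)$ returns at most $37\sigma^{1/3}n^{5/3}$ edges. This proves Theorem 2 for edge failures in directed graphs.

## 5 Extension to vertex failures and undirected graphs

Both reductions work for any $k$, and $F$ may contain both edges and vertices.

**Vertex failures.** We use the usual splitting of vertices. Given a directed graph $G$, form $\hat G$ by replacing each vertex $x$ with an edge $(x^-,x^+)$, and each edge $(x,y)$ with $(x^+,y^-)$. The sources are the vertices $s^+$ for $s\in S$.

A set $F$ of failures in $G$ becomes a set $\hat F$ of equally many edges of $\hat G$. For surviving $s$ and $z$, the $s$–$z$ paths of length $\ell$ in $G\setminus F$ correspond exactly to the $s^+$–$z^+$ paths of length $2\ell$ in $\hat G\setminus\hat F$. So we compute a structure for $\hat G$, which has $2n$ vertices, and keep $(x,y)$ whenever it contains $(x^+,y^-)$. The result is a $k$ FT-MBFS structure of $G$ with no more edges.

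**Undirected graphs.** Let $\vec G$ contain both orientations of every edge of $G$. Compute a structure $\vec H$ for $\vec G$ as above, and obtain $H$ by forgetting directions. We must check that the failure of an undirected edge can be simulated by the failure of just one of its orientations.

Fix $F$ and a surviving source $s$. Let $d(x)=\operatorname{dist}_{G\setminus F}(s,x)$, with $d(x)=\infty$ if $x$ has failed or is unreachable. Let $\vec F$ contain the failed vertices and, for each failed edge, one orientation $(x,y)$ with $d(x)\le d(y)$. Call the opposite orientation $(y,x)$ a *leftover* edge.

Suppose $d(z)<\infty$. Then $\vec G\setminus\vec F$ has an $s$–$z$ path of length $d(z)$. Since $|\vec F|=|F|$, the graph $\vec H\setminus\vec F$ has one of length at most $d(z)$. Along this path $d$ goes from $0$ to $d(z)$. It grows by at most one on each edge, and does not grow on a leftover edge. So the path uses no leftover edge and lies in $H\setminus F$.

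This completes the proof of Theorem 2. □

## 6 Extension to more failures

*Proof of Theorem 3.* By Lemma 4 and Section 5, it suffices to show that $N_k(\sigma)=O(\sigma^{\alpha_k}n^{1-\alpha_k})$. We use induction on $k$, starting from the case $k=2$ proved above. For $\sigma>n$ we have $N_k(\sigma)=N_k(n)$, so assume $\sigma\le n$.

Lemmas 8 and 9 hold for every $k\ge1$. Short detours start at fewer than $\sigma L$ different vertices. By Lemma 8, the short edges are forced from these vertices in $G'$ with at most $k-1$ failures. Hence
$$N_k(\sigma)\le\sigma+N_{k-1}(\sigma L)+2N_{k-1}(\lceil n/L\rceil).$$
For $L=\lceil(n/\sigma)^{1/2}\rceil$, both $\sigma L$ and $\lceil n/L\rceil$ are at most $2\sqrt{\sigma n}$. Since $\alpha_k=\alpha_{k-1}/2$, the induction hypothesis gives
$$N_k(\sigma)=O\big(\sigma+(\sigma n)^{\alpha_{k-1}/2}\,n^{1-\alpha_{k-1}}\big)=O(\sigma^{\alpha_k}n^{1-\alpha_k}).\qquad□$$

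## 7 Conclusion

The tight bounds for one and two failures follow from the same recurrence, and the second failure costs only one additional exchange argument. For $k\ge3$, Theorem 3 does not reach the lower bound of [5]. The treatment of long detours in Lemma 9 already holds for every $k$. A bound of $O(\sigma L)$ on the number of short edges for every fixed $k$ would therefore give $N_k(\sigma)=O(\sigma^{1/(k+1)}n^{k/(k+1)})$ and close the gap. We do not know whether such a bound holds.

## References

[1] G. Bodwin, F. Grandoni, M. Parter and V. Vassilevska Williams. Preserving distances in very faulty graphs. ICALP 2017. arXiv:1703.10293.

[2] G. Bodwin and M. Parter. Restorable shortest path tiebreaking for edge-faulty graphs. *Journal of the ACM*, 2023. arXiv:2102.10174.

[3] G. Bodwin and V. Vassilevska Williams. Better distance preservers and additive spanners. *ACM Transactions on Algorithms*, 2021.

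[4] M. Gupta and S. Khan. Multiple source dual fault tolerant BFS trees. ICALP 2017. arXiv:1704.06907.

[5] M. Parter. Dual failure resilient BFS structure. PODC 2015. arXiv:1505.00692.

[6] M. Parter and D. Peleg. Sparse fault-tolerant BFS trees. ESA 2013. arXiv:1302.5401.

[7] M. Parter and A. Petruschka. Color fault-tolerant distance preservers: Õptimal size in conditionally Õptimal time. 2025. arXiv:2504.17868.
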